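\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Three-Loop Low-Temperature Asymptotics of the Two-Dimensional
Quantum Heisenberg Ferromagnet for Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-lattice spin-$s$ quantum Heisenberg ferromagnet is matched at
two-loop order to the classical $O(3)$ $\sigma$-model, with the scattering of
two magnons summed exactly in $s$. The three-loop renormalization group then
gives the correlation length $\xi$ and the uniform susceptibility $\chi$
together with their corrections of relative order $T\ln T$ and $T$. The ratio
$\chi/\xi^2$ is obtained through relative order $T^2$. No parameter is fitted
and no expansion in $1/s$ is made. The exponents are those of spin-wave theory
for every spin, including $s=1/2$ and $1$. Effects specific to small spin first
appear in the corrections.
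\end{abstract}
\maketitle

Correlations in the two-dimensional quantum ferromagnet grow exponentially on
cooling, and this growth has been studied by several methods. Schwinger-boson
mean-field theory \cite{AA} and modified spin-wave theory \cite{Tak} give
$\xi\propto T^{-1/2}e^{2\pi Js^2/T}$ and $\chi\propto e^{4\pi Js^2/T}$. Kopietz
and Chakravarty \cite{KC} used the two-loop renormalization group and changed
the prefactors to $T^{1/2}$ and $T^2$. Karchev \cite{Kar} constructed a
recursion for small spins which multiplies both exponents by a factor
$\rho(s)$, with $\rho(1/2)\approx0.13$ and $\rho(1)\approx0.45$. Later work
described the dimensional reduction of the model \cite{SW} and carried its
thermodynamics in a magnetic field to three loops \cite{Hof}. On the rigorous
side, the leading term of the free energy is now known to be that of free
magnons \cite{Kli}, and exponential decay at all temperatures has been proved
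for the classical model \cite{DHY}. These theorems do not determine $\xi$ or
$\chi$ for the quantum model.

For the antiferromagnet, Hasenfratz and Niedermayer \cite{HN} obtained the
amplitude of $\xi$ and its first correction. For the ferromagnet the two-loop
law of Ref.~\cite{KC} is, to my knowledge, the most accurate published result.
Its corrections have not been calculated, and they are where a small spin
differs from a large one.

Here I calculate these corrections for every $s$. The results are
Eqs.~(\ref{xi})--(\ref{ratio}). The amplitudes in them need only the one-loop
part of the argument, so the main work is the two-loop part. The derivation is
controlled order by order in $T$, but it is not a mathematical proof. It uses
three standard inputs: dimensional reduction, Dyson's neglect of the
kinematical interaction, and known results for the $O(3)$ $\sigma$-model. Each
is stated where it enters.

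The model is
\begin{equation}
\hat H=-J\sum_{\langle ij\rangle}\hat{\vec S}_i\cdot\hat{\vec S}_j
-h\sum_i\hat S^3_i
\label{H}
\end{equation}
on a square lattice of unit spacing. At $h=0$, $\xi$ is the exponential decay
length of the spin correlations and
$\chi=\partial\langle\hat S^3_i\rangle/\partial h$. (The susceptibility of
Ref.~\cite{Kar} is $4\chi$.) I write
\begin{equation}
D=Js,\qquad t=\frac TD,\qquad g=\frac{T}{2\pi Js^2}=\frac{t}{2\pi s},
\end{equation}
and let $t\to0$ at fixed $s$. Euler's constant is denoted by $\gamma$.

At distances much larger than the thermal wavelength $t^{-1/2}$, only static
fluctuations of the direction $\vec n$ of the magnetization survive
\cite{KC,SW}. Symmetry fixes their action,
\begin{equation}
{\cal A}=\frac1T\int d^dx\left[\frac{\rho_B}{2}(\nabla\vec n)^2
-m_Bh\,n^3\right].
\label{A}
\end{equation}
The omitted terms are suppressed by powers of $1/(t\xi^2)$, which is
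exponentially small. A smooth static configuration has no Berry phase, so there
is no topological term.

I regularize (\ref{A}) in $d=2+\epsilon$ dimensions. In the $\overline{\rm MS}$
scheme the coupling $u$ and the magnetization $m_R$ at the scale $\mu$ obey
\cite{HB}
\begin{equation}
\mu\frac{du}{d\mu}=\epsilon u-u^2-u^3-\frac54u^4+\dots,\qquad
\mu\frac{d\ln m_R}{d\mu}=u+\frac34u^3+\dots
\label{RG}
\end{equation}
With $\lambda=(\mu^2e^\gamma/4\pi)^{\epsilon/2}$, the bare parameters are
therefore
\[
\frac{2\pi\rho_B}{T}=\frac\lambda u\left[1-\frac u\epsilon
-\frac{u^2}{2\epsilon}+O(u^3)\right],\qquad
m_B=m_R\left[1-\frac u\epsilon+O(u^3)\right].
\]
Define $D_B=\rho_B/m_B$ and $D_R=\lambda T/(2\pi u\,m_R)$. To this order,
\begin{equation}
m_B=m_R-\frac{\lambda T}{2\pi D_R\,\epsilon},\qquad
D_B=D_R\left[1-\frac{u^2}{2\epsilon}\right].
\label{ren}
\end{equation}

The mass gap of the two-dimensional $\sigma$-model is
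$(8/e)\Lambda_{\overline{\rm MS}}$ \cite{HMN}. Integration of the first
equation in (\ref{RG}) at $\epsilon=0$ thus gives
\begin{equation}
\xi=\frac{e}{8\mu}\,u\exp\left[\frac1u+\frac u4+O(u^2)\right].
\label{xisigma}
\end{equation}
The second equation shows that $\hat m=m_Ru\exp[-u+u^2/4+O(u^3)]$ is
independent of $\mu$. For $|x|\ll\xi$, the correlation function of one
component of the magnetization is then $\frac13\hat m^2\ln^2(|x|/\xi)$ to
leading logarithmic order.

The form-factor solution \cite{BN} relates this to the behaviour at long
distances. The field with unit one-particle residue has the short-distance
correlation function $\ln^2(|x|/\xi)/3\pi^3$. The integral of its correlation
function over the plane is $\gamma_2\xi^2$, with $\gamma_2=1.0017$. Hence
$\chi=\pi^3\gamma_2\hat m^2\xi^2/T$, that is,
\begin{equation}
\frac{\chi}{\xi^2}=\frac{\pi\gamma_2T}{4D_R^2}
\exp\left[-2u+\frac{u^2}{2}+O(u^3)\right].
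\label{chisigma}
\end{equation}
The results of Refs.~\cite{HMN,BN} come from integrability and are not
rigorous. They enter only the overall constants in (\ref{xisigma}) and
(\ref{chisigma}).

Since $1/u=2\pi D_Rm_R/T$ stands in the exponent, the correction of order $T$
requires $m_R$ and $D_R$ through order $t^2$. To find them I use the
Dyson--Maleev representation \cite{Dys},
$\hat S^-=\sqrt{2s}\,a^+$, $\hat S^+=\sqrt{2s}\,(1-a^+a/2s)a$,
$\hat S^3=s-a^+a$. Up to a constant,
\begin{equation}
\hat H=\sum_k(\varepsilon_k+h)a_k^+a_k
+\frac J2\sum_{\langle ij\rangle}a_i^+a_j^+(a_i-a_j)^2,\qquad
\varepsilon_k=2D\sum_\nu(1-\cos k_\nu).
\label{DM}
\end{equation}
Following Dyson, I neglect the effect of states with more than $2s$ bosons on a
site, which is exponentially small in $1/T$. For the scattering
$k_1,k_2\to k_3,k_4$, put $K=k_1+k_2$ and $q=(k_3-k_4)/2$. The two-body
potential in (\ref{DM}) is
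\begin{equation}
V=-J\sum_\nu v_\nu\cos q_\nu,\qquad
v_\nu=4\sin\frac{k_{1\nu}}2\sin\frac{k_{2\nu}}2 .
\label{V}
\end{equation}
At small momenta it reduces to $-J\,k_1\cdot k_2$.

In a field with $D/\xi^2\ll h\ll T$, both (\ref{A}) and (\ref{DM}) can be
treated perturbatively. They must give the same magnetization and the same pole
of the static transverse correlation function. Loop momenta of order
$(h/D)^{1/2}$ contribute equally in the two theories. The remaining
contributions are isolated by expanding the integrands in $h$ and in the
external momentum \cite{BrN}.

After this expansion every loop of (\ref{A}) is scaleless and vanishes. What is
left is the magnetization $m_B$ and a pole at $D_Bk^2+h=0$. In the quantum
theory $\langle\hat S^+\hat S^-\rangle$ contains the boson propagator as a
factor. The static self-energy $\Sigma(k)$ vanishes at $k=0$ for every $h$,
because $V$ vanishes with $k_1$. Consequently
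\begin{equation}
m_B=s-\langle a_i^+a_i\rangle,\qquad
D_B=D+\left.\frac{\partial\Sigma}{\partial k^2}\right|_{k=0},
\label{match}
\end{equation}
where the right sides are evaluated at $h=0$ in $d$ dimensions.

Only a few graphs are needed, whatever the value of $s$. Loops with momenta of
the order of the Brillouin zone produce contact vertices, and the remaining
loops have momenta of order $t^{1/2}$. By (\ref{V}), every incoming leg of a
vertex carries a power of its momentum. By inversion symmetry the total number
of gradients is even. A three-body vertex therefore has at least four gradients.
Each thermal loop costs a factor $t$, as does each pair of gradients beyond the
first, so three-body vertices first enter (\ref{match}) at order $t^3$.

The one-loop self-energy with the vertex $-J\,k_1\cdot k_2$ is odd in the loop
momentum and vanishes. Through order $t^2$, $m_B$ is thus given by the free Bose
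integral. To the same order, $D_B$ receives only the one-loop graph with the
four-gradient two-body vertices and the two-loop sunset graph. The omitted terms
are $O(t^3\ln^2t)$.

I begin with the magnetization. Let $n_p=(e^{\varepsilon_p/T}-1)^{-1}
=\sum_{A\geq1}e^{-A\varepsilon_p/T}$. Keeping the $p^4$ term of
$\varepsilon_p$ and dropping terms that vanish with $\epsilon$,
\begin{equation}
m_B=s-\sum_{A\geq1}\left(\frac{t}{4\pi A}\right)^{d/2}
\left(1+\frac{t}{8A}\right)
=s-\frac{t}{2\pi\epsilon}\left(\frac{te^\gamma}{4\pi}\right)^{\epsilon/2}
-\frac{\zeta(2)t^2}{32\pi}.
\end{equation}
From now on I choose $\mu^2=t$. The pole is then exactly that of (\ref{ren}),
and
\begin{equation}
m_R=s-\frac{\zeta(2)t^2}{32\pi}.
\label{mR}
\end{equation}
In particular $u=\lambda g$ to leading order.

The two-body vertices follow from the scattering amplitude of two magnons in
the ground state. This is a sum of ladder graphs, and the potential (\ref{V})
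is separable. At total energy $E$ the sum is exactly
\begin{equation}
{\cal T}=-J\sum_{\sigma\nu}\cos q_\sigma\,[(1-M)^{-1}]_{\sigma\nu}\,v_\nu,
\qquad
M_{\sigma\nu}=2J\int_l\frac{(\cos l_\sigma-c_\sigma)\cos l_\nu}{E_l-E}.
\label{ladder}
\end{equation}
Here $c_\nu=\cos(K_\nu/2)$, $E_l=4D\sum_\nu(1-c_\nu\cos l_\nu)$, and $\int_l$
is the average over the Brillouin zone. The bound states contained in
(\ref{ladder}) \cite{Wor} have exponentially small binding energy at small $K$
and do not affect the series in $t$.

Let $M^0$ be the matrix $M$ at $K=E=0$. Its eigenvalue on $(1,1)$ is zero,
because $\int_l\cos l_\nu=0$. Its eigenvalue on $(1,-1)$ is
\begin{equation}
b=\frac1{4s}\int_l\frac{(\cos l_x-\cos l_y)^2}{2-\cos l_x-\cos l_y}
=\frac1{2s}\left(\frac4\pi-1\right).
\end{equation}
I have used the known values $2/\pi$ and $2-4/\pi$ of
$\int_l(1-\cos l\cdot x)/(2-\cos l_x-\cos l_y)$ at $x=(1,1)$ and $x=(2,0)$.

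To expand (\ref{ladder}), use the identity
\[
\sum_\sigma(\cos l_\sigma-c_\sigma)=-\frac{E_l}{4D}
+\sum_\sigma(1-c_\sigma)(1+\cos l_\sigma).
\]
To second order in the momenta it gives
\begin{equation}
\sum_\sigma M_{\sigma\nu}=\frac{DK^2-E}{2s}\,L
+\frac18\sum_\sigma K_\sigma^2M^0_{\sigma\nu},\qquad
L=\int_l\frac{\cos l_\nu}{E_l-E}
\simeq\frac1{8\pi D}\left[\ln\frac{32}{\kappa^2}-\pi\right],
\label{L}
\end{equation}
where $2D\kappa^2=DK^2/2-E$. Since $(1-M)^{-1}=1+M(1-M)^{-1}$, the amplitude
through fourth order is
\begin{align}
{\cal T}={}&-J\sum_\nu v_\nu-\frac J{2s}(k_1\cdot k_2)(DK^2-E)L\nonumber\\
&-J\sum_{\sigma\nu}\left[\frac{K_\sigma^2}{8}\frac{M^0}{1-M^0}
-\frac{q_\sigma^2}{2}\frac{1}{1-M^0}\right]_{\sigma\nu}k_{1\nu}k_{2\nu}.
\label{T}
\end{align}
The leading vertex $-J\,k_1\cdot k_2$ is thus not renormalized, for any $s$.

A contact term $\delta{\cal T}$ contributes $2\int_pn_p\,\delta{\cal T}$ to
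$\Sigma(k)$, with $k_1=k_3=k$, $k_2=k_4=p$ and $E=\varepsilon_p$. The first
term of (\ref{T}) is odd in $p$ and drops out. With $w_\nu=k_\nu p_\nu$, the
even part of the last term is $-\frac J4\,w^T(1+M^0)(1-M^0)^{-1}w$. The
diagonal entries of this matrix are both equal to
\begin{equation}
Q=\frac1{1-b}=\frac{2s}{2s+1-4/\pi}.
\label{Q}
\end{equation}
Using $\int_pp^2n_p=\zeta(2)t^2/4\pi$, I find the first contribution to
$D_B/D-1$,
\begin{equation}
\delta_1=-\frac{\zeta(2)}{8}\,Q\,g\,t .
\label{d1}
\end{equation}
As a check, the same algebra on the simple cubic lattice, with the term
containing $L$ included, gives the factor $1+4b/[3(1-b)]+(W-1)/3s$. Here $W$ is
Watson's integral and $b$ is the corresponding nonzero eigenvalue. This is
Dyson's result \cite{Dys}.

The second term of (\ref{T}) has the same form as one iteration of the vertex
$-J\,k_1\cdot k_2$ in the continuum. There $L$ is replaced by
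$(8\pi D)^{-1}\Gamma(-\epsilon/2)(\kappa^2/4\pi)^{\epsilon/2}$. That iteration
is contained in the sunset graph below. The contact term is therefore obtained
by replacing $L$ with the difference
\[
\delta L=\frac1{8\pi D}\left[\frac2\epsilon+\gamma+\ln\frac8\pi-\pi\right].
\]
The even part of $(k\cdot p)(DK^2-E)$ is $2D(k\cdot p)^2$. In $d$ dimensions,
$\int_p(k\cdot p)^2n_p=\frac12k^2t\,(t/4\pi)^{d/2}\zeta(1+d/2)$. The second
contribution to $D_B/D-1$ is then
\begin{equation}
\delta_2=-\frac{g^2}{8}\left[\frac2\epsilon+\gamma+\ln\frac8\pi-\pi\right]
\left(\frac t{4\pi}\right)^{\epsilon/2}\zeta\!\left(2+\frac\epsilon2\right).
\label{d2}
\end{equation}

It remains to evaluate the sunset graph, in which $\varepsilon_p=Dp^2$ and
$k_4=k+p-k_3$:
\begin{equation}
\Sigma_{\rm sun}=-2J^2\int_0^{1/T}\!d\tau\int_{p,k_3}
(k\cdot p)(k_3\cdot k_4)\,n_p(1+n_3)(1+n_4)\,
e^{-\tau(\varepsilon_3+\varepsilon_4-\varepsilon_p)}.
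\label{sun}
\end{equation}
Expansion of the Bose factors makes the momentum integrals Gaussian. Consider
the weight $\exp(-x_0p^2-x_3k_3^2-x_4k_4^2)$, and put $X=x_3+x_4$ and
$z=x_3x_4/X$. The integral of $k_3\cdot k_4$ over $k_3$ gives
\[
(4\pi X)^{-d/2}X^{-1}\left(zK^2-\frac d2\right)e^{-zK^2},\qquad K=k+p .
\]
I expand this to first order in $k$, multiply by $(k\cdot p)e^{-x_0p^2}$, and
integrate over $p$. The result is
\begin{equation}
k^2\,\frac{1+d/2}{(4\pi)^d}\,
\frac{x_0x_3x_4}{(x_0x_3+x_0x_4+x_3x_4)^{2+d/2}} .
\end{equation}

In (\ref{sun}) one has $tx_0=j_0-\tau T$ with $j_0\geq1$, and
$tx_{3,4}=j_{3,4}+\tau T$ with $j_{3,4}\geq0$. Introduce $y=tx_0$ and the
integers $A=j_0+j_3$ and $B=j_0+j_4$. At fixed $A$ and $B$, the sum over $j_0$
and the integral over $\tau$ combine into one integral over $0<y<\min(A,B)$.
The third contribution to $D_B/D-1$ becomes
\begin{gather}
\delta_3=-g^2\left(1+\frac\epsilon4\right)\left(\frac t{4\pi}\right)^\epsilon
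\sum_{A,B\geq1}I(A,B),\label{d3}\\
I(A,B)=\int_0^{\min(A,B)}\frac{y(A-y)(B-y)}{(AB-y^2)^{2+d/2}}\,dy .\nonumber
\end{gather}
The two singularities at $d=2$ now separate. The ultraviolet one lies in the
terms with $A=B$, and the infrared one lies in the tail of the sum over
$A\neq B$.

For $A=B$, the substitution $x=(A-y)/(A+y)$ gives
\[
A^dI(A,A)=2^{-1-d}\int_0^1x^{-d/2}(1-x)(1+x)^{d-1}dx
=-\frac1{4\epsilon}+\frac{\ln2}4-\frac1{16}+O(\epsilon).
\]
The sum over $A$ multiplies this by $\zeta(2+\epsilon)$. The pole cancels
against (\ref{d2}), leaving
\begin{equation}
\delta_2+\delta_3^{A=B}=-\frac{\zeta(2)}8\,g^2
\left[\ln\frac{128}t+\gamma-\pi-1-\frac{\zeta'(2)}{\zeta(2)}\right].
\label{diag}
\end{equation}

The function $I$ is homogeneous of degree $-d$. Hence $2\sum_{B<A}I(A,B)$
approaches $C/A^{1+\epsilon}$ at large $A$, where $C=2\int_0^1I(1,r)\,dr$.
Integrating first over $r$, and writing $\alpha=d/2$,
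\[
C=2\int_0^1(1-y)^{1-\alpha}\left[\frac{y^{1-\alpha}}{\alpha(1+\alpha)}
-\frac{y}{\alpha(1+y)^\alpha}
+\frac{y^2}{(1+\alpha)(1+y)^{1+\alpha}}\right]dy .
\]
At $\alpha=1$ the bracket equals $1/[2(1+y)^2]$, so $C=1/2$. In
$dC/d\epsilon$, the factor $(1-y)^{1-\alpha}$ contributes $\frac14\ln2$ and the
first term of the bracket contributes $-\frac14$. The other two terms together
contribute $\frac34\ln2-\frac18$. Thus
\begin{equation}
C=\frac12+\left(\ln2-\frac38\right)\epsilon+O(\epsilon^2),\qquad
\sum_{A\neq B}I(A,B)=C\,\zeta(1+\epsilon)+R .
\end{equation}
The remainder $R$ converges uniformly near $d=2$ and may be evaluated there.
Substitution in (\ref{d3}) gives
\begin{equation}
\delta_3^{A\neq B}=-\frac{\lambda^2g^2}{2\epsilon}
-g^2\left[\ln2-\frac14+R\right].
\label{off}
\end{equation}
There is no double pole, and the simple pole is exactly the one required by
(\ref{ren}). The quantum calculation therefore reproduces the two-loop
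coefficient in (\ref{RG}), which is an independent check on the matching.

At $d=2$ the integral $I$ is elementary. The substitution
$y=\sqrt{AB}\tanh(\phi/2)$ gives, for $B<A$,
\[
I(A,B)=\frac{\psi(B/A)}{8A^2},\qquad
\psi(r)=\frac{1+r}{r^{3/2}}\,{\rm artanh}\sqrt r-\frac1r .
\]
The remainder is thus the pure number
\begin{equation}
R=\frac14\sum_{A\geq1}\frac{F_A}{A^2},\qquad
F_A=\sum_{B=1}^{A-1}\psi(B/A)-2A .
\label{R}
\end{equation}
The Euler--Maclaurin formula with a logarithmic end point \cite{Nav} yields
\[
F_A=-\frac16-\frac12\ln(8\pi A)
-\frac{\ln(4A)-29/30-12\zeta'(-1)}{12A}
+\frac{9\zeta'(-2)}{8A^2}+r_A,
\]
with $r_A=O(A^{-3}\ln A)$. Summed with the weight $A^{-2}$, the explicit terms
give values of $\zeta$ and $\zeta'$ that add up to $-3.68917$. The direct values
$F_1=-2$, $F_2=-2.26065$ and $F_3=-2.42837$ give $r_A/A^2=0.01340$, $0.00058$
and $0.00009$. The later terms add about $4\times10^{-5}$. Hence $R=-0.9188$.

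I now add (\ref{d1}), (\ref{diag}) and (\ref{off}), and remove the pole by
(\ref{ren}). This gives $D_R=D(1-\Delta)$, where
\begin{gather}
\Delta=\frac{\pi^2}{48}\left[Q\,g\,t+g^2\ln\frac1t\right]+c\,g^2,
\label{Delta}\\
c=\frac{\pi^2}{48}\left[\ln128+\gamma-\pi-1-\frac{\zeta'(2)}{\zeta(2)}\right]
+\ln2-\frac14+R=-0.0937 .\nonumber
\end{gather}
Together with (\ref{mR}), this fixes the coupling at $\mu=\sqrt t$:
\begin{equation}
\frac1u=\frac1g-\frac{\pi^2}{96}\,t-\frac\Delta g+O(t^2\ln^2t).
\label{u}
\end{equation}

Equations (\ref{xisigma}), (\ref{chisigma}) and (\ref{u}) give the
low-temperature asymptotics for every spin:
\begin{align}
\xi&=\frac e8\sqrt{\frac{Js}T}\;\frac{T}{2\pi Js^2}\,
\exp\left[\frac{2\pi Js^2}T+Y+O(t^2\ln^2t)\right],\label{xi}\\
\chi&=\frac{\pi e^2\gamma_2}{256\,Js}\left(\frac{T}{2\pi Js^2}\right)^2
\exp\left[\frac{4\pi Js^2}T+2Y-2g+O(t^2\ln^2t)\right],\label{chi}
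\end{align}
where
\begin{equation}
Y=-\frac{\pi^2}{48}\left[g\ln\frac1t
+\left(\frac12+\frac{2s}{2s+1-4/\pi}\right)t\right]
+\left(\frac14-c\right)g .
\label{Y}
\end{equation}
Their ratio is determined to one more order:
\begin{equation}
\frac{\chi}{\xi^2}=\frac{\pi\gamma_2T}{4J^2s^2}
\exp\left[-2g+\frac{g^2}2+2\Delta+O(t^3\ln^2t)\right].
\label{ratio}
\end{equation}

The powers of $T$ in front of the exponentials agree with Ref.~\cite{KC}. The
leading correction, however, is not linear in $T$ as it is for the
antiferromagnet. It is $-(\pi^2/48)\,g\ln(1/t)$, and its coefficient depends
only on the continuum vertex. The square lattice enters (\ref{Y}) only through
the term $\frac12+Q$ and the constant in (\ref{L}). For the two smallest spins,
\begin{align*}
s=\tfrac12:\quad&Y=-0.0654\,t\ln(1/t)-0.2763\,t,\\
s=1:\quad&Y=-0.0327\,t\ln(1/t)-0.2863\,t.
\end{align*}
These terms are sizeable. For $s=1/2$ and $T=0.3J$, Eq.~(\ref{xi}) gives
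$\xi\approx13$. At that temperature the corrections multiply $\xi$ by $0.83$ and
$\chi$ by $0.47$.

The exponents in (\ref{xi}) and (\ref{chi}) contain no factor $\rho(s)$, and
the reason is simple. In the recursion of Ref.~\cite{Kar}, $J_n$, $s_n$ and
$a_n$ are the exchange constant, the spin and the lattice spacing after $n$
steps. Each step is evaluated at $T=0$ and reduces the product $J_ns_na_n^2$.
This product is the coefficient of $k^2$ in the energy of one magnon. But the
one-magnon states are exact eigenstates of (\ref{H}) with energy
$\varepsilon_k+h$, so an exact elimination of short wavelengths at $T=0$ must
leave the product unchanged. The factor $\rho(s)<1$ therefore comes from the
approximations made in that recursion. The actual renormalization of $D$ is
(\ref{Delta}), which vanishes as $T^2\ln T$.

In conclusion, the strategy of matching to the $\sigma$-model and importing its
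exact mass gap is due to Hasenfratz and Niedermayer \cite{HN}, who built on the
work of Chakravarty, Halperin and Nelson \cite{CHN}. The ladder summation is
Dyson's \cite{Dys}, and the matching in dimensional regularization follows
Braaten and Nieto \cite{BrN}. The logarithm in two-magnon scattering is also the
origin of the $T^4\ln T$ term that Hofmann found in the free energy \cite{Hof}.
What is added here is the two-loop matching (\ref{Delta}), (\ref{u}), exact in
the spin, and the corrections to $\xi$ and $\chi$ that follow from it. The
expansion requires $T\ll Js$, so it does not cover the crossover to classical
behaviour at large $s$. A rigorous proof of (\ref{xi}) and (\ref{chi}) remains
open.

\end{document}
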